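\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Xc}{\mathbb{X}}
\newcommand{\Vc}{\mathbb{V}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\TopV}{\mathbb{V}(\mathsf{Top})}
\newcommand{\HausV}{\mathbb{V}(\mathsf{Haus})}
\newcommand{\tu}[1]{\mathbf{#1}}
\newcommand{\cm}[1]{\underline{#1}}

\begin{document}

\title{Monotone-light factorisation systems and\\ Mal'tsev varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Cc$ be the category of topological algebras, or of Hausdorff algebras, of a variety $\Vc$. The reflection of $\Cc$ onto its totally disconnected objects determines a prefactorisation system $(\Ef,\Mf)$. T.~Everaert and M.~Gran proved that, for Hausdorff groups, stabilising $\Ef$ and localising $\Mf$ produces a factorisation system, and they asked whether this remains true for Hausdorff semi-abelian algebras. We determine all the varieties for which it is true: they are exactly the Mal'tsev varieties. The Mal'tsev property is also shown to be equivalent to the regularity of $\Cc$, to the admissibility of the reflection, and to the mere existence of a factorisation of each morphism as a monotone quotient map followed by a light morphism. In every variety, the coverings are precisely the light morphisms. We then consider semi-abelian algebras, some non-pointed Mal'tsev varieties, monoids, lattices and implication algebras.

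\medskip
\noindent{\bf Keywords}: monotone-light factorisation, Mal'tsev variety, topological algebra, regular category, effective descent, totally disconnected algebra.

\medskip
\noindent Math. Subj. Class.: 18A32, 18E13, 18E50, 08B05, 22A30, 54C10.
\end{abstract}

\section*{Introduction}

Let $\Xc$ be a full replete reflective subcategory of a finitely complete category $\Cc$, with reflector $I$ and units $\eta_A\colon A\to I(A)$. Write $\Ef$ for the class of morphisms that $I$ sends to isomorphisms, and $\Mf=\Ef^{\downarrow}$ for the class of morphisms right orthogonal to all of them. The pair $(\Ef,\Mf)$ is a prefactorisation system, and $\Mf$ contains every morphism of $\Xc$. The reflection has \emph{stable units} when all pullbacks of units belong to $\Ef$. It is \emph{semi-left-exact} when this holds for the pullbacks of units along morphisms of $\Xc$ \cite{CHK}. The second property is the admissibility condition on which categorical Galois theory \cite{J} rests.

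Carboni, Janelidze, Kelly and Par\'e \cite{CJKP} attach two further classes to such a reflection. A morphism is in $\Ef'$ if each of its pullbacks is in $\Ef$. It is in $\Mf^*$, and is called a \emph{covering}, if its pullback along some effective descent morphism is in $\Mf$. They ask when $(\Ef',\Mf^*)$ is a factorisation system. The model case is the reflection of compact Hausdorff spaces onto totally disconnected ones, where one recovers the theorem of Eilenberg and Whyburn \cite{Eilenberg,Whyburn}: every map is a \emph{monotone} map (one with connected fibres) followed by a \emph{light} map (one with totally disconnected fibres). For non-compact spaces it is customary to require the monotone part to be a quotient map, which in the compact case is automatic.

Everaert and Gran \cite{EG} discovered that a group structure can take the place of compactness. They combined their theorem on torsion theories in normal categories with Arhangel'skii's theorem that every Hausdorff group is a quotient of a zero-dimensional one \cite{Ark}. This shows that $(\Ef',\Mf^*)$ is a factorisation system for the reflection of Hausdorff groups onto totally disconnected groups, whose Galois theory had been studied in \cite{GR,GJ}. They asked whether groups can be replaced by arbitrary semi-abelian algebras \cite{BC}. What was missing, there and already in \cite{GJ}, was an analogue of Arhangel'skii's theorem. Monotone-light factorisation systems of a similar kind have since been found for internal groupoids \cite{CEG} and for preordered groups \cite{GM}.

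Behind this question lies a more general one: \emph{which} algebraic structures can take the place of compactness? In this article we answer it for all finitary varieties. If $\Cc$ is the category of topological, or of Hausdorff, algebras of a variety $\Vc$, and $\Xc$ consists of the totally disconnected ones, then
\begin{center}
\emph{$(\Ef',\Mf^*)$ is a factorisation system if and only if $\Vc$ is a Mal'tsev variety.}
\end{center}
In particular the question of \cite{EG} has a positive answer. Theorem~\ref{main} shows moreover that, as soon as $\Vc$ is not Mal'tsev, much more basic properties fail. The category $\Cc$ is not regular, the reflection is not admissible, and some morphism has no factorisation at all as a monotone quotient map followed by a light morphism.

These converse statements are the main contribution of the article. Mal'tsev \cite{Mal} proved that in a congruence permutable variety the quotient maps of topological algebras are open, and the regularity of $\Cc$ is a known consequence \cite{JP}. The closest earlier converse that we know is due to Taylor \cite[Theorem~2.1]{Taylor}: if all these quotient maps are open, then the variety is congruence permutable (see \cite{SS} for a recent account). None of the three properties above mentions openness, and Taylor's theorem does not apply to them. Indeed, a pullback-stable quotient map need not be open, and a regular epimorphism of $\Cc$ need not be a quotient map. Our counterexamples are built from an arbitrary non-symmetric reflexive relation. They are algebraic versions of the classical fact that the quotient map defining the sequential fan is not stable under products. Their fibres are then made connected by means of the step functions of Hartman and Mycielski \cite{HM}.

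\section{Main Results}

Throughout, $\Vc$ is a finitary one-sorted variety, with empty algebras allowed. A topology on an algebra is \emph{compatible} if it makes all operations jointly continuous. Any supremum of compatible topologies is compatible. We write $\TopV$ for the category of topological $\Vc$-algebras, with no separation axiom, and $\HausV$ for its full subcategory of Hausdorff algebras. The letter $\Cc$ stands for either of the two. Limits in $\Cc$ are computed as for spaces, and the forgetful functor $\Cc\to\Top$ has a left adjoint $F$, by the adjoint functor theorem.

Connected spaces are non-empty, and a space is \emph{totally disconnected} if its connected subsets are singletons. The totally disconnected objects of $\Cc$ form a full subcategory $\Xc$ which is closed under products and subalgebras, and is therefore reflective. The classes $\Ef$, $\Mf$, $\Ef'$ and $\Mf^*$ always refer to this reflection. Thus $e\colon A\to B$ is in $\Ef$ exactly when every morphism from $A$ to an object of $\Xc$ factors uniquely through $e$.

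\begin{definition}
A continuous map is \emph{monotone} if all its fibres are connected, and \emph{light} if all its fibres are totally disconnected.
\end{definition}

Monotone maps are surjective, and both classes are stable under pullback. If a light map has a totally disconnected codomain, then its domain is totally disconnected.

We first show that $\Xc$ ``covers'' $\Cc$ in the sense of \cite{EG}. For spaces, the existence of open zero-dimensional covers is a theorem of Junnila \cite{Jun}, and the construction by sequences below is in the same spirit. Arhangel'skii's proof for groups uses free topological groups. Free topological algebras have also been studied extensively \cite{Sw,Choban}, and we claim no priority for the bare existence of zero-dimensional covers of algebras. The point here is that the cover can be chosen functorially, in a way that preserves finite products, so that it inherits any algebraic structure.

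\begin{proposition}\label{cover}
There exist a functor $S\colon\Top\to\Top$ preserving finite products and a natural transformation $\varepsilon\colon S\to 1_{\Top}$ such that, for every space $Y$, the map $\varepsilon_Y$ is an open surjection and $S(Y)$ is a Hausdorff space with a base of clopen sets.

Consequently, every object $B$ of $\Cc$ is the codomain of an open surjective morphism $\varepsilon_B\colon S(B)\to B$ with $S(B)\in\Xc$.
\end{proposition}

\begin{proof}
Let $S(Y)$ be the set of eventually constant sequences $y=(y_1,y_2,\dots)$ in $Y$, and let $\varepsilon_Y(y)=y_\infty$ be the eventual value. For $N\geq0$, points $x_1,\dots,x_N\in Y$ and an open set $U\subseteq Y$, put
\[
[x_1,\dots,x_N;U]=\{y\in S(Y)\mid y_i=x_i \text{ for } i\leq N,\ \ y_i\in U\text{ for } i>N\}.
\]
If $y$ belongs to this set, then $y\in[y_1,\dots,y_M;U']\subseteq[x_1,\dots,x_N;U]$ for all large $M$ and all open $U'$ with $y_\infty\in U'\subseteq U$. So these sets form a base of a topology. The sets $[y_1,\dots,y_M;U']$, with $M$ large and $U'$ in a base of open neighbourhoods of $y_\infty$, form a neighbourhood base at $y$. It follows from this description that a continuous map, applied termwise, gives a continuous map, and that the bijection $S(Y\times Y')\to S(Y)\times S(Y')$ is a homeomorphism. Clearly $S(1)=1$.

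The set $\varepsilon_Y^{-1}(U)$ is the union of all the sets $[x_1,\dots,x_N;U]$, and $\varepsilon_Y$ maps each of them onto $U$. Hence $\varepsilon_Y$ is a continuous open surjection. Each map $y\mapsto y_i$ is continuous for the \emph{discrete} topology on $Y$. These maps separate points, so $S(Y)$ is Hausdorff. Each basic open set is an intersection of inverse images under these maps, so it is closed.

If $B\in\Cc$, then $S(B)$ is algebraically a subalgebra of a power of $B$, and $\varepsilon_B$ is a homomorphism. The operations of $S(B)$ are continuous because $S$ preserves finite products.
\end{proof}

A morphism $p\colon E\to B$ is an \emph{effective descent morphism} if $p^*\colon(\Cc\downarrow B)\to(\Cc\downarrow E)$ is monadic. The next lemma is well known for spaces \cite{JT}. We check that the usual proof works in $\Cc$, which is not assumed to be regular.

\begin{lemma}\label{descent}
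Open surjective morphisms of $\Cc$ are effective descent morphisms, and effective descent morphisms are surjective.
\end{lemma}

\begin{proof}
Let $p\colon E\to B$ be an open surjection. Its pullbacks are open surjections, hence regular epimorphisms. So the comparison functor from $(\Cc\downarrow B)$ to the category of descent data is fully faithful. A descent datum consists of morphisms $g\colon X\to E$ and $\xi\colon E\times_BX\to X$ with
\[
g\xi(e,x)=e,\qquad \xi(g(x),x)=x,\qquad \xi(e,\xi(e',x))=\xi(e,x).
\]
The pairs $(x,\xi(e,x))$ form a congruence on $X$. Let $r\colon X\to Y$ be the quotient, with the quotient topology. The saturation of an open set $U\subseteq X$ is $\pi_2(\xi^{-1}(U))$, which is open since $\pi_2$ is a pullback of $p$. Thus $r$ and its finite powers are open surjections, and $Y$ is a topological algebra over $B$. If $X$ and $B$ are Hausdorff, then the congruence
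\[
\{(x,x')\mid pg(x)=pg(x')\text{ and } x'=\xi(g(x'),x)\}
\]
is closed, so the open quotient $Y$ is Hausdorff. The morphism of descent data $(g,r)\colon X\to E\times_BY$ has the inverse $(e,r(x))\mapsto\xi(e,x)$. This inverse is continuous because $E\times_BX\to E\times_BY$ is an open surjection. So the comparison functor is an equivalence.

If $p$ is any effective descent morphism, then $p^*$ reflects isomorphisms. It inverts the inclusion $p(E)\to B$, so $p$ is surjective.
\end{proof}

The coverings can now be described in any variety. The first half of the proof is the argument used in \cite{CJKP,EG}.

\begin{proposition}\label{light}
$\Mf^*$ is the class of light morphisms of $\Cc$.
\end{proposition}

\begin{proof}
If $f\colon A\to B$ is light, then so is its pullback $S(B)\times_BA\to S(B)$. This pullback is then a morphism of $\Xc$, hence of $\Mf$. By Proposition~\ref{cover} and Lemma~\ref{descent}, $f\in\Mf^*$.

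Conversely, let $m\colon A\to B$ be in $\Mf$, and let $K$ be a connected subset of a fibre $m^{-1}(b)$. Every continuous map from $K$ to an object of $\Xc$ is constant, which says that $F(K)\to F(1)$ is in $\Ef$. The inclusion $K\to A$ and the point $b$ define a commutative square from this morphism to $m$. The existence of a diagonal shows that $K$ is a singleton. So the members of $\Mf$ are light. A morphism is light as soon as its pullback along a surjection is light, so the members of $\Mf^*$ are light by Lemma~\ref{descent}.
\end{proof}

\begin{definition}
$\Vc$ is a \emph{Mal'tsev variety} if it has a ternary term $p$ satisfying the identities $p(x,y,y)=x$ and $p(x,x,y)=y$.
\end{definition}

We shall use the following classical theorem \cite{Mal,Taylor}; see also \cite[Theorems B and D]{SS}. Let $\theta$ be a congruence on a topological algebra $A$ of a Mal'tsev variety, and give $A/\theta$ the quotient topology. Then $A\to A/\theta$ is open, $A/\theta$ is a topological algebra, and $A/\theta$ is Hausdorff whenever the classes of $\theta$ are closed.

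For a morphism $f\colon A\to B$, let $\theta_f$ be the equivalence relation on $A$ whose classes are the connected components of the fibres of $f$. In any variety this is a congruence. Indeed, if $K_1,\dots,K_k$ are classes and $\omega$ is a $k$-ary operation, then $\omega(K_1\times\dots\times K_k)$ is connected and lies in one fibre.

\begin{proposition}\label{positive}
If $\Vc$ is a Mal'tsev variety, then $\Ef'$ is the class of open monotone morphisms, and $(\Ef',\Mf^*)$ is a factorisation system on $\Cc$.
\end{proposition}

\begin{proof}
Factor $f\colon A\to B$ as $A\xrightarrow{e}A/\theta_f\xrightarrow{m}B$, using the quotient topology. If $B$ is Hausdorff, the classes of $\theta_f$ are closed. So $A/\theta_f\in\Cc$ by the theorem just quoted, and $e$ is open and monotone. Let $K$ be a connected subset of a fibre of $m$. The restriction $e^{-1}(K)\to K$ is open and monotone, so $e^{-1}(K)$ is connected. As it lies in a fibre of $f$, it is a single $\theta_f$-class. Hence $m$ is light.

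Suppose that $m\circ a=b\circ e$, where now $e$ is any open monotone morphism and $m$ any light one. Then $a$ sends each fibre of $e$ to a connected subset of a fibre of $m$, that is, to a point. Since $e$ is a quotient map, the square has a unique diagonal. The open monotone morphisms and the light morphisms therefore form a factorisation system. By Proposition~\ref{light}, it remains to identify its left class with $\Ef'$.

An open monotone morphism is orthogonal to $X\to1$ for every $X\in\Xc$, so it is in $\Ef$. The same applies to its pullbacks, so it is in $\Ef'$. Conversely, let $f\in\Ef'$ have the factorisation $f=m\circ e$ constructed above, and let $f'=m'\circ e'$ be the pullback of this factorisation along $\varepsilon_B$. Both $f'$ and $e'$ are in $\Ef$, hence so is $m'$. But $m'$ is light with codomain $S(B)$, so it is a morphism of $\Xc$. It is thus invertible, and so is $m$, by Lemma~\ref{descent}.
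\end{proof}

We turn to the converse. Its first ingredient replaces a surjection by a monotone morphism without changing any of the quotient topologies that it induces. It is a fibrewise version of the construction in \cite{HM}; see also \cite{BM}.

\begin{lemma}\label{steps}
For every surjective morphism $q\colon A\to B$ of $\Cc$ there is a monotone morphism $q^\bullet\colon A_q\to B$ of $\Cc$ with the following property. For every morphism $C\to B$, the projections
\[
C\times_BA\to C\qquad\text{and}\qquad C\times_BA_q\to C
\]
induce the same quotient topology on the set $C$. In particular, $q$ and $q^\bullet$ induce the same quotient topology on $B$.
\end{lemma}

\begin{proof}
By an interval we mean a non-empty subset $[s,t)$ of $[0,1)$, and $\lambda$ denotes Lebesgue measure. Let $A^\bullet$ be the algebra, under pointwise operations, of all functions $[0,1)\to A$ that are constant on the members of some finite partition into intervals. Give it the topology generated by the sets
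\[
\langle J,U,r\rangle=\{\varphi\mid\lambda(J\cap\varphi^{-1}(U))>r\},
\]
where $J$ is an interval, $U\subseteq A$ is open and $r$ is real. The map $A\to A^\bullet$ sending an element to the corresponding constant function is continuous.

Suppose that $\omega(\varphi_1,\dots,\varphi_k)\in\langle J,U,r\rangle$. Choose disjoint intervals $J_1,\dots,J_l\subseteq J$, of total length greater than $r$, on each of which every $\varphi_i$ is constant and $\omega(\varphi_1,\dots,\varphi_k)$ has its value in $U$. Choose open sets $U_{ij}\supseteq\varphi_i(J_j)$ with $\omega(U_{1j}\times\dots\times U_{kj})\subseteq U$, and choose $\delta>0$ with $\sum_j\lambda(J_j)-kl\delta>r$. Then $\omega$ maps the product of the neighbourhoods $\bigcap_j\langle J_j,U_{ij},\lambda(J_j)-\delta\rangle$ of the $\varphi_i$ into $\langle J,U,r\rangle$. So $A^\bullet$ is a topological algebra. If $A$ is Hausdorff, two distinct step functions are constant and different on some interval $J$. Disjoint open neighbourhoods $U,U'$ of their values give disjoint neighbourhoods $\langle J,U,\lambda(J)/2\rangle$ and $\langle J,U',\lambda(J)/2\rangle$. Thus $A^\bullet\in\Cc$.

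Let $A_q$ be the subalgebra of those $\varphi$ for which $q\circ\varphi$ is constant, and let $q^\bullet(\varphi)$ be this constant. The inverse image of an open set $U\subseteq B$ is $A_q\cap\langle[0,1),q^{-1}(U),0\rangle$, so $q^\bullet$ is continuous. Its fibres are non-empty. Two elements $\varphi,\psi$ of a fibre are joined inside it by the path whose value at $t$ equals $\varphi$ on $[0,t)$ and $\psi$ on $[t,1)$. So $q^\bullet$ is monotone.

Finally, let $O$ be a subset of $C$. If its inverse image in $C\times_BA_q$ is open, then so is its inverse image in $C\times_BA$, by restriction to constant functions. Conversely, assume that the latter is open, and let $(c,\varphi)\in C\times_BA_q$ with $c\in O$. Let $a$ be a value of $\varphi$. There are open sets $G\ni c$ and $U\ni a$ such that $c'\in O$ for all $(c',a')\in(G\times U)\cap(C\times_BA)$. The set $G\times\langle[0,1),U,0\rangle$ is a neighbourhood of $(c,\varphi)$. If $(c',\psi)\in C\times_BA_q$ lies in it, then $\psi$ takes a value $a'\in U$, and $(c',a')\in C\times_BA$. Hence $c'\in O$, as required.
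\end{proof}

The second ingredient is a regular epimorphism attached to a reflexive relation. For $D\in\Vc$, let $L(D)$ be the algebra of matrices $w=(w_{nm})_{n,m\geq1}$ over $D$ in which all but finitely many entries are equal to one element, denoted by $w_\infty$. We write $\cm{d}$ for the constant matrix with value $d$, and $[d,d']_{nm}$ for the matrix obtained from $\cm{d}$ by putting $d'$ in position $(n,m)$. For $N\geq1$, let $w\equiv_Nw'$ mean that $w$ and $w'$ have the same first $N$ rows. This is a congruence, and $w\equiv_Nw'$ implies $w_\infty=w'_\infty$. The classes of these congruences form a base of a compatible Hausdorff topology on $L(D)$, the \emph{row topology}.

Let $R$ be a \emph{reflexive relation} on $D$, that is, a subalgebra of $D\times D$ containing the diagonal. Let $A_R$ be the algebra of pairs $(x,w)$, where $x=(x_n)_{n\geq1}$ is a sequence in $D$ and $w\in L(D)$, such that
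\[
x_n=w_\infty\ \text{ for all large } n,\qquad x_n\mathrel{R}w_{nm}\ \text{ for all } n,m.
\]
A basic neighbourhood of $(x,w)$ consists of the pairs $(x,w')\in A_R$, with the same $x$, such that $w'$ agrees with $w$ on a given finite set of positions. Note that $w'_\infty=w_\infty$ for such pairs. With this topology $A_R$ is a subalgebra of a product of discrete algebras, so it is a Hausdorff algebra. Let
\[
q_R\colon A_R\to B_R,\qquad q_R(x,w)=w,
\]
be the projection onto its image $B_R\subseteq L(D)$. We give $B_R$ the finest compatible topology for which $q_R$ is continuous. A homomorphism $g$ from $B_R$ to a topological algebra is then continuous as soon as $g\circ q_R$ is. Applied to the entry maps from $B_R$ to the discrete algebra $D$, this shows that $B_R$ is Hausdorff and totally disconnected. It also shows that $q_R$ is a regular epimorphism of $\Cc$.

Suppose that $a\mathrel{R}z$, and let $x^n$ be the sequence with $a$ in place $n$ and $z$ elsewhere. For each fixed $n$, the following pairs belong to $A_R$, and
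\begin{equation}\label{fan}
(x^n,[z,a]_{nm})\longrightarrow(x^n,\cm{z})\quad\text{as } m\to\infty.
\end{equation}
All these limits have the same image $\cm{z}$ in $B_R$, as in the construction of the sequential fan.

If $\Vc$ is not Mal'tsev, it admits a non-symmetric reflexive relation. Indeed, on the free algebra on $a,z$, the relation generated by $(a,a)$, $(a,z)$ and $(z,z)$ contains $(z,a)$ only if there is a Mal'tsev term.

\begin{lemma}\label{unstable}
Let $R$ be a non-symmetric reflexive relation. There exist a morphism $C\to B_R$ of $\Xc$ and an object $C'\in\Xc$, consisting of the algebra $C$ with a strictly finer topology, such that the projection $C\times_{B_R}A_R\to C'$ is continuous.
\end{lemma}

\begin{proof}
Let $C$ be the algebra $B_R$ with the supremum of its own topology and the row topology, and let $C\to B_R$ be the identity map. For $w\in B_R$, and for any $N\geq1$ such that $w_{nm}=w_\infty$ whenever $n>N$, put
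\[
U_N(w)=\{w'\in B_R\mid w'\equiv_Nw,\ \text{ and } w_\infty\mathrel{R}w'_{nm}\text{ for all } n>N\text{ and all } m\}.
\]
Since $R$ is reflexive, $w\in U_N(w)$. If $w'\in U_N(w)$, then $U_{N'}(w')\subseteq U_N(w)$ for all large $N'$. So these sets form a base of a topology $\tau$, and the sets $U_N(w)$ with $N$ large form a neighbourhood base at $w$. As $R$ is a subalgebra and $\equiv_N$ a congruence, we have
\[
\omega\bigl(U_N(w^1)\times\dots\times U_N(w^k)\bigr)\subseteq U_N\bigl(\omega(w^1,\dots,w^k)\bigr)
\]
for each operation $\omega$ and all large $N$. Thus $\tau$ is compatible. Let $C'$ carry the supremum of $\tau$ and the topology of $C$. Both $C$ and $C'$ are in $\Xc$, since their topologies refine that of $B_R$.

Identify $C\times_{B_R}A_R$ with $A_R$ as a set. Given a point $(x,w)$, let $N$ be so large that $U_N(w)$ is defined and $x_n=w_\infty$ for $n>N$. The pairs $(x,w')\in A_R$ with $w'\equiv_Nw$ form a neighbourhood of $(x,w)$ in the pullback. For such a pair and for $n>N$ we have $w_\infty=x_n\mathrel{R}w'_{nm}$, so that $w'\in U_N(w)$. Hence the projection to $C'$ is continuous.

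Now choose $(a,z)\in R$ with $(z,a)\notin R$. Every neighbourhood of $\cm{z}$ in $C$ contains a set $\{w\in G\mid w\equiv_N\cm{z}\}$, where $G$ is a neighbourhood of $\cm{z}$ in $B_R$. By \eqref{fan}, this set contains $[z,a]_{N+1,m}$ for large $m$. That matrix is not in $U_1(\cm{z})$, because $(z,a)\notin R$. So $U_1(\cm{z})$ is open in $C'$ but not in $C$.
\end{proof}

Lemma~\ref{unstable} will rule out all the properties that involve stability under pullback. To rule out the mere existence of factorisations, we study the following condition on $\Vc$:
\begin{enumerate}
\item[(Q)] for every surjective morphism $q\colon A\to B$ of $\HausV$, the quotient topology induced by $q$ on $B$ is compatible.
\end{enumerate}
This condition does not imply the Mal'tsev property, since it holds for sets. It does provide, for certain terms, a version with parameters of the approximate Mal'tsev operations of \cite{BZJ}. Bold letters denote finite tuples. A term $t(\tu x,\tu y)$ \emph{depends on} $\tu y$ if $t(\tu x,\tu y)=t(\tu x,\tu y')$ is not an identity of $\Vc$.

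\begin{lemma}\label{approximate}
Assume that $\Vc$ satisfies $(Q)$, and let $t(\tu x,\tu y)$ be a term that depends on $\tu y$. Then there is a term $\mu$ for which $\Vc$ satisfies the identities
\[
\mu(\tu a,\tu a,\tu z,\tu c)=t(\tu z,\tu c),\qquad \mu(\tu a,\tu z,\tu z,\tu c)=t(\tu a,\tu c).
\]
\end{lemma}

\begin{proof}
Let $D$ be the free algebra on $\tu a,\tu z,\tu c$. Let $R$ be the reflexive relation on $D$ generated, as an algebra, by the pairs $(a_i,a_i)$, $(a_i,z_i)$, $(z_i,z_i)$ and $(c_j,c_j)$. The assertion is that $t(\tu z,\tu c)\mathrel{R}t(\tu a,\tu c)$.

Choose $D'\in\Vc$ and tuples $\tu d,\tu e,\tu e'$ in $D'$ with $t(\tu d,\tu e)\neq t(\tu d,\tu e')$, and give $L=L(D')$ the row topology. Let $\sigma$ be the quotient topology induced by
\[
q_R\times1\colon A_R\times L\to B_R\times L.
\]
It is compatible by $(Q)$. We claim that the set
\[
O=\{(w,v)\in B_R\times L\mid w_\infty\mathrel{R}w_{nm}\text{ for all }(n,m)\text{ with } v_{nm}\neq v_\infty\}
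\]
is $\sigma$-open. Let $((x,w),v)$ lie in its inverse image, and choose $N\geq1$ with $x_n=w_\infty$ for $n>N$. Consider the neighbourhood formed by all $((x,w'),v')$ such that $v'\equiv_Nv$ and $w'$ agrees with $w$ at the finitely many positions where $v_{nm}\neq v_\infty$. Take such a point, and suppose that $v'_{nm}\neq v'_\infty$. If $n\leq N$, then $v_{nm}\neq v_\infty$, so $w'_\infty=w_\infty\mathrel{R}w_{nm}=w'_{nm}$. If $n>N$, then $w'_\infty=x_n\mathrel{R}w'_{nm}$. Thus $(w',v')\in O$, and the claim is proved.

Evaluate $t$ in $B_R\times L$ at the points $(\cm{z_i},\cm{d_i})$ and $(\cm{c_j},\cm{e_j})$. The result is a pair of constant matrices, so it lies in $O$. These points therefore have $\sigma$-open neighbourhoods $G_i$ and $H_j$, respectively, with $t(\prod_iG_i\times\prod_jH_j)\subseteq O$. The map $v\mapsto(\cm{c_j},v)$ is $\sigma$-continuous, since it lifts continuously to $A_R\times L$. By the definition of the row topology, we can fix $n$ so large that
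\[
(\cm{c_j},[e_j,e'_j]_{nm})\in H_j\quad\text{for all } j \text{ and all } m.
\]
For this $n$, \eqref{fan} provides an $m$ such that
\[
([z_i,a_i]_{nm},\cm{d_i})\in G_i\quad\text{for all } i.
\]
Applying $t$ to these elements gives
\[
\bigl([t(\tu z,\tu c),t(\tu a,\tu c)]_{nm},\ [t(\tu d,\tu e),t(\tu d,\tu e')]_{nm}\bigr)\in O.
\]
Since $t(\tu d,\tu e)\neq t(\tu d,\tu e')$, we conclude that $t(\tu z,\tu c)\mathrel{R}t(\tu a,\tu c)$.
\end{proof}

The next lemma shows that a variety satisfying $(Q)$ either is Mal'tsev or contains an algebra that behaves like a pointed set.

\begin{lemma}\label{unary}
If $\Vc$ satisfies $(Q)$ and is not a Mal'tsev variety, then there exist an algebra $T\in\Vc$ with at least two elements and an element $0\in T$ with the following property: every basic operation of $T$ either is constant with value $0$, or has the form $(u_1,\dots,u_k)\mapsto g(u_i)$ with $g(0)=0$.
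\end{lemma}

\begin{proof}
Let $R$ be a non-symmetric reflexive relation. Then $\Sigma=R\cap R^{\mathrm{op}}$ is a non-empty proper subalgebra of $R$. We show that a basic operation $\omega$ depending on at least two of its variables takes, on the algebra $R$, all its values in $\Sigma$.

After reordering the variables, $\omega(x,\tu y)$ depends on $x$ and on $\tu y$. Let $\mu(\tu u,\tu y)$, with $\tu u=(u_1,u_2,u_3)$, be the term given for $\omega$ by Lemma~\ref{approximate}. Since $\mu(x,x,x,\tu y)=\omega(x,\tu y)$, the term $\mu$ depends on $\tu u$. Apply Lemma~\ref{approximate} to $\mu$, with the roles of the two groups of variables exchanged. This gives a term $\nu$ satisfying
\[
\nu(\tu b,\tu b,\tu c,\tu u)=\mu(\tu u,\tu c),\qquad\nu(\tu b,\tu c,\tu c,\tu u)=\mu(\tu u,\tu b).
\]
If $a\mathrel{R}z$ and $b_j\mathrel{R}c_j$ for all $j$, it follows that
\[
\omega(z,\tu c)=\nu(\tu b,\tu b,\tu c,a,a,z)\ \mathrel{R}\ \nu(\tu b,\tu c,\tu c,a,z,z)=\omega(a,\tu b).
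\]
So the element $(\omega(a,\tu b),\omega(z,\tu c))$ of $R$ lies in $\Sigma$, as asserted.

The constants of $R$ also lie in $\Sigma$. Every remaining basic operation is a function of just one of its arguments, and this function maps $\Sigma$ into itself. Hence the equivalence relation on $R$ that collapses $\Sigma$ to a point, and identifies nothing else, is a congruence. Take for $T$ the quotient, and for $0$ the class $\Sigma$.
\end{proof}

Given such a $T$ and a space $Y$, let $T[Y]\in\Vc$ be the subalgebra of $T^Y$ consisting of the functions that differ from $0$ in at most one point. As a set,
\[
T[Y]=\{0\}\sqcup\coprod_{u\in T\setminus\{0\}}\{u\}\times Y,
\]
and we give it the topology of this topological sum. Each of the unary functions $g$ in Lemma~\ref{unary} either sends $\{u\}\times Y$ to $0$ or acts on it by $(u,y)\mapsto(g(u),y)$. So $T[Y]$ is a topological algebra, and it is Hausdorff when $Y$ is. A continuous map $h\colon Y\to Y'$ induces a morphism $T[h]\colon T[Y]\to T[Y']$, given by $0\mapsto0$ and $(u,y)\mapsto(u,h(y))$.

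All the parts of the main theorem are now in place.

\begin{theorem}\label{main}
Let $\Vc$ be a variety, let $\Cc$ be either $\TopV$ or $\HausV$, and let $\Xc$ be the subcategory of totally disconnected objects of $\Cc$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\Vc$ is a Mal'tsev variety;
\item[(2)] $\Cc$ is a regular category;
\item[(3)] the reflection of $\Cc$ onto $\Xc$ is semi-left-exact;
\item[(4)] the reflection of $\Cc$ onto $\Xc$ has stable units;
\item[(5)] $(\Ef',\Mf^*)$ is a factorisation system on $\Cc$;
\item[(6)] every morphism factors in $\Cc$ as a monotone quotient map followed by a light morphism.
\end{enumerate}
When they hold, $\Ef'$ consists of the open monotone morphisms and $\Mf^*$ of the light morphisms.
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(5)$ and $(1)\Rightarrow(6)$, and the last assertion, follow from Propositions \ref{light} and \ref{positive}.

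$(1)\Rightarrow(2)$. This is known \cite{JP}. By Mal'tsev's theorem every morphism is an open surjection followed by an injection, and such factorisations are pullback-stable.

$(2)\Rightarrow(1)$. If $\Vc$ is not Mal'tsev, apply Lemma~\ref{unstable} to a non-symmetric reflexive relation $R$. The morphism $q_R$ is a regular epimorphism. Its pullback along $C\to B_R$ factors through the non-invertible monomorphism $C'\to C$, so it is not a regular epimorphism.

$(5)\Rightarrow(4)$. Let $A\to X\to1$ be the $(\Ef',\Mf^*)$-factorisation of $A\to1$. By Proposition~\ref{light}, $X\in\Xc$. Since $A\to X$ is in $\Ef$, it is isomorphic to $\eta_A$. Hence $\eta_A\in\Ef'$.

$(4)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Suppose that $\Vc$ is not Mal'tsev. Take $R$, $C$ and $C'$ as in Lemma~\ref{unstable}, and apply Lemma~\ref{steps} to $q=q_R$. We first check that $q^\bullet\colon A_q\to B_R$ is a unit of the reflection. A morphism from $A_q$ to an object of $\Xc$ is constant on the fibres of $q^\bullet$, so it equals $g\circ q^\bullet$ for a unique homomorphism $g$. By Lemma~\ref{steps}, $g\circ q$ is continuous, hence so is $g$. As $B_R\in\Xc$, this proves that $q^\bullet$ is a unit.

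Let $h\colon C\times_{B_R}A_q\to C$ be its pullback along the morphism $C\to B_R$ of $\Xc$. By Lemmas \ref{steps} and \ref{unstable}, $h$ is also continuous as a map to $C'\in\Xc$. If $h$ were in $\Ef$, this map would factor through $h$. Since $h$ is surjective, the identity map $C\to C'$ would be continuous, which is false. So (3) fails.

$(6)\Rightarrow(1)$. We begin by verifying $(Q)$. Let $q\colon A\to B$ be a surjective morphism of $\HausV$, and let $q^\bullet=m\circ e$ be a factorisation as in (6). As $q^\bullet$ is monotone and $m$ is light, $e$ is constant on the fibres of $q^\bullet$. Hence $m$ is bijective, and it identifies the codomain of $e$ with the algebra $B$ carrying the quotient topology of $q^\bullet$. That topology is therefore compatible. By Lemma~\ref{steps}, it is also the quotient topology of $q$.

Suppose now that $\Vc$ is not Mal'tsev, and take $T$ as in Lemma~\ref{unary}. Let $h\colon Y\to Y'$ be a continuous map, between Hausdorff spaces if $\Cc=\HausV$. Factor $T[h]$ as in (6), and restrict the factorisation over one summand $\{u\}\times Y'$. We obtain a factorisation of $h$ as a monotone map $e\colon Y\to Z$ followed by a light map, with $Z$ Hausdorff if $\Cc=\HausV$. In each of the two cases we exhibit an $h$ for which this is impossible.

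For $\Cc=\HausV$, let $Y'$ be a point and let
\[
Y=\{(0,0),(0,1)\}\cup\bigcup_{n\geq1}\{1/n\}\times[0,1]\subseteq\mathbb{R}^2.
\]
Here $Z$ is totally disconnected, so $e$ sends the $n$th segment to a point $z_n$. The sequence $(z_n)$ converges both to $e(0,0)$ and to $e(0,1)$, so these points coincide. But $(0,0)$ and $(0,1)$ lie in different components of $Y$, so $e$ is not monotone.

For $\Cc=\TopV$, let $Y=\{a,b,c,d\}$ be ordered by $a<b$, $c<b$ and $c<d$, with the upward closed sets as open sets. Let $h$ be the map to the indiscrete two-point space with fibres $\{a,d\}$ and $\{b,c\}$. The second fibre is connected, so $e(b)=e(c)$. Since $a\in\overline{\{b\}}$ and $c\in\overline{\{d\}}$, it follows that $e(a)\in\overline{\{e(d)\}}$. So $\{e(a),e(d)\}$ is a connected subset of a fibre of a light map, and $e(a)=e(d)$. The discrete space $\{a,d\}$ is then a fibre of $e$, which is again not monotone.
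\end{proof}

The same lemmas give a converse of Mal'tsev's theorem on quotients in which, unlike in \cite{Taylor}, openness plays no part.

\begin{corollary}\label{quotients}
A variety $\Vc$ is Mal'tsev if and only if, for every Hausdorff $\Vc$-algebra $A$ and every congruence $\theta$ closed in $A\times A$, the quotient topology makes $A/\theta$ a Hausdorff topological algebra.
\end{corollary}

\begin{proof}
Necessity is Mal'tsev's theorem. Conversely, the stated property implies $(Q)$, because the kernel congruence of a morphism of $\HausV$ is closed. If $\Vc$ is not Mal'tsev, take $T$ as in Lemma~\ref{unary}. Let $Y$ be a non-regular Hausdorff space, and let $K\subseteq Y$ be a closed set that cannot be separated by open sets from some point outside it. The quotient map $h\colon Y\to Y/K$ has a closed kernel relation and a non-Hausdorff codomain. The same is true of the quotient map $T[h]$, a contradiction.
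\end{proof}

\begin{remark}
In every variety, a morphism $A\to B$ is a covering exactly when $S(B)\times_BA\in\Xc$, by Proposition~\ref{light}. Thus one morphism $\varepsilon_B$, natural in $B$, splits all the coverings of $B$. By Lemma~\ref{descent}, the category of coverings of $B$ is equivalent to the category of internal actions in $\Xc$ of the equivalence relation $S(B)\times_BS(B)\rightrightarrows S(B)$.
\end{remark}

\section{Examples}

\subsection{Hausdorff semi-abelian algebras versus totally disconnected ones}

Let $\Vc$ be a semi-abelian variety. It is Mal'tsev, so Theorem~\ref{main} applies to $\HausV$ and answers the question raised in \cite[Section~2.3]{EG}. Both hypotheses of the main theorem of \cite{EG} are in fact satisfied. The covering condition is given by Proposition~\ref{cover} and Lemma~\ref{descent}. Condition $(N)$ of that paper asks that, for the kernel $K$ of a morphism $f\colon A\to B$, the component of $0$ in $K$ be a normal subobject of $A$. This component is the kernel of $A\to A/\theta_f$.

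As for groups, the two classes can be read off from kernels. By \cite{BJ}, $\Vc$ has binary terms $\alpha_1,\dots,\alpha_n$ and a term $\beta$ with
\[
\alpha_i(x,x)=0,\qquad\beta(\alpha_1(x,y),\dots,\alpha_n(x,y),y)=x.
\]
For $y\in A$, the maps $x\mapsto(\alpha_i(x,y))_i$ and $\tu k\mapsto\beta(\tu k,y)$ exhibit the fibre of $f$ through $y$ as a retract of $K^n$. Hence $\Ef'$ consists of the open surjections with connected kernel, and $\Mf^*$ of the morphisms with totally disconnected kernel. This applies, for instance, to loops, to Lie rings, to non-associative rings and to Heyting semilattices.

\subsection{Non-pointed Mal'tsev varieties}

Quasigroups, heaps, rings with unit, Heyting algebras and MV-algebras form Mal'tsev varieties without a zero object. Their categories of topological algebras are therefore not normal, and they lie outside the setting of \cite{EG}. By Theorem~\ref{main}, every continuous homomorphism between such algebras is nevertheless an open monotone morphism followed by a light one. This factorisation is unique up to isomorphism, it is stable under pullback, and it stays within the Hausdorff algebras if it starts there.

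\subsection{Monoids and lattices}

Neither variety is Mal'tsev, so all the conditions of Theorem~\ref{main} fail for them. Moreover, neither contains an algebra $T$ as in Lemma~\ref{unary}: the multiplication of a non-trivial monoid, and the meet of a non-trivial lattice, depend on both arguments. Condition $(Q)$ thus fails too. So there is a surjective morphism of Hausdorff algebras whose quotient topology, although Hausdorff, is not compatible. Examples of this phenomenon for semigroups are classical \cite{LM}. Lemma~\ref{unary} produces one in every non-Mal'tsev variety that has no non-trivial essentially unary member.

These examples are necessarily non-compact. If $f\colon A\to B$ is a morphism of compact Hausdorff algebras in any variety, then $A/\theta_f$ is compact Hausdorff by the classical monotone-light factorisation theorem. The finite powers of $A\to A/\theta_f$ are then closed surjections, so $A/\theta_f$ is a topological algebra.

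\subsection{Implication algebras versus Boolean algebras}

The variety of \emph{implication algebras} is generated by the two-element Boolean algebra with the single operation $\to$. It is $3$-permutable but not Mal'tsev \cite{Mit}. Hence the topological algebras of a Goursat variety need not form a regular category.

This variety also shows that the word ``quotient'' cannot be removed from condition (6): \emph{every morphism $f\colon A\to B$ of $\Cc$ is a monotone morphism followed by a light one}. Recall from \cite{Abbott} that $x\vee y=(x\to y)\to y$ is a semilattice operation, and that each interval $[w,1]$ is a Boolean algebra with implication $\to$ and least element $w$. The map $x\mapsto x\vee w$ is a homomorphism onto $[w,1]$, as one checks in the two-element algebra. For $w\in A$, the restriction $f_w\colon[w,1]\to[f(w),1]$ of $f$ is a morphism of topological Boolean algebras. By Proposition~\ref{positive} it factors as an open monotone morphism $e_w\colon[w,1]\to Q_w$ followed by a light morphism $m_w$, with $Q_w$ Hausdorff if $A$ and $B$ are. Consider the morphism
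\[
e\colon A\to B\times\prod_{w\in A}Q_w,\qquad e(x)=\bigl(f(x),(e_w(x\vee w))_w\bigr),
\]
and let $Q$ be its image, with the subspace topology. The projection $Q\to B$ is light, since its fibre over $b$ embeds in $\prod_wm_w^{-1}(b\vee f(w))$. In particular $e$ is constant on the classes of $\theta_f$. Conversely, if $e(x)=e(y)$, then the coordinates $w=x$ and $w=y$ show that both $x$ and $y$ are $\theta_f$-related to $x\vee y$. So the fibres of $A\to Q$ are the classes of $\theta_f$, and $A\to Q$ is monotone. By Theorem~\ref{main}, there is nevertheless an $f$ for which no such factorisation has a quotient map as its monotone part.

\end{document}
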